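\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath,cite}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the asymptotic existence of\\[2pt] frame difference families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} Costa, Feng and Wang proved that a strong difference family over $G$ lifts to a frame difference family over $G\times\F_q^+$ for every admissible prime power $q$ above an explicit bound. Their proof rests on Weil's theorem on character sums. We prove the same theorem, for all the same parameters, by an averaging argument that needs only the orthogonality of characters. For block size at least $4$ the resulting bound is smaller. As a supplement, we combine the averaging argument with one case of Weil's theorem to obtain their four families of 1-rotational resolvable designs from a single statement.

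\section{Introduction}

In this paper groups are finite and abelian, $q$ is a prime power, and $k\geq2$, $\lambda$ and $t$ are positive integers. Square brackets enclose multisets. We write $\F_q^+$ and $\F_q^*$ for the additive and multiplicative groups of the field $\F_q$. The {\em differences} of a multiset $[f_1,\dots,f_k]$ in an additive group are the $k(k-1)$ elements $f_b-f_a$ with $a\neq b$, counted with multiplicity.

Let $N$ be a subgroup of a group $H$. A family of $k$-subsets of $H$, called {\em base blocks}, is an $(H,N,k,\lambda)$ {\em relative difference family} (DF) if its differences cover each element of $H\setminus N$ exactly $\lambda$ times and avoid $N$. It is a {\em frame difference family} (FDF) if, in addition, it splits into $\lambda|N|/(k-1)$ subfamilies such that the points of the blocks in each subfamily, reduced modulo $N$, list the nonzero elements of $H/N$ once each. An FDF with only one subfamily is {\em elementary}. We shall construct FDFs with $H=G\times\F_q^+$ and $N=G\times\{0\}$. The condition on a subfamily is then that its second coordinates list $\F_q^*$ exactly once.

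These families were introduced by M. Buratti \cite{b99} as a source of resolvable designs. A $(v,k,1)$-RBIBD is a collection of partitions of a $v$-set into $k$-subsets such that any two points lie together in exactly one of these subsets. It is {\em $1$-rotational} over $H$ if its point set is $H\cup\{\infty\}$ and the translations of $H$, fixing $\infty$, permute the partitions. We recall the standard connection (cf. \cite{b99,cfw}).

\begin{proposition}\label{prop:rbibd}
An elementary $(H,N,k,1)$-FDF gives a $1$-rotational $(|H|+1,k,1)$-RBIBD over $H$.
\end{proposition}

\Proof Here $|N|=k-1$. The set $N\cup\{\infty\}$ and the translates of the base blocks by elements of $N$ form an $N$-invariant partition of $H\cup\{\infty\}$. Take its $|H|/|N|$ translates. A pair that contains $\infty$ or has its difference in $N$ lies in just one translate of $N\cup\{\infty\}$. Any other pair lies in just one translate of a base block. \qed

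A $(G,k,\mu)$ {\em strong difference family} (SDF) is a family of multisets of size $k$ in $G$ whose differences cover each element of $G$, including $0$, exactly $\mu$ times. It has $\mu|G|/(k(k-1))$ base blocks. The occurrences of the difference $0$ come in pairs, so $\mu$ is even.

M. Buratti, J. Yan and C. Wang \cite{byw} showed how to turn an SDF over a group of order $k-1$ into FDFs with $\lambda=1$. S. Costa, T. Feng and X. Wang extended this to general $G$ and $\lambda$ in their main asymptotic result, Theorem 3.3 of \cite{cfw}. Our purpose is to give a simpler proof of that theorem, which is restated in full as Theorem \ref{thm:main} below.

The construction in \cite{cfw} attaches a second coordinate to each entry of the SDF, so that these coordinates and their differences lie in prescribed cyclotomic classes of some index $d$. We keep this construction. The difficulty is to show that such coordinates exist. In \cite{cfw} this is done by a theorem of Y. Chang and L. Ji \cite{cj} and of M. Buratti and A. Pasotti \cite{bp}, which says that {\em every} partial choice can be extended once $q$ exceeds a number $Q(d,k)$ of order $k^2d^{2k}$. That theorem is deduced from Weil's bound, that is, from the Riemann hypothesis for curves over finite fields. The later paper \cite{ccfw} relies on it as well. The older variance argument of R.~M. Wilson \cite{w} is elementary, but applied to $k$ coordinates and the point $0$ it requires $q>d^{k(k+1)}$, which is far outside the range of the theorem.

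Only {\em one} successful choice is needed, however. In Section 2 we keep a set of candidates for each coordinate still to be chosen, and select the next coordinate by averaging so that all these sets stay large. This way of finding a clique is familiar from the theory of pseudo-random graphs. The closest results known to us are an asymptotic counting theorem of N. Alon (Theorem 4.10 in \cite{ks}) and its coloured version due to L.~A. Vinh \cite{v}. Our contribution is a short version with explicit constants, and the observation that these constants are good enough to replace Weil's theorem here.

Section 3 completes the proof of the main theorem. Sections 2 and 3 use no result from the literature. Section 4 is a supplement on the special families in Section 4 of \cite{cfw}. It is not needed for the main theorem, and it is the only place where Weil's theorem is used.

\section{Basic lemmas}

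For a vertex $x$ and a set $A$ of vertices in a graph, let $e(x,A)$ be the number of neighbours of $x$ in $A$. Given real numbers $D>1$ and $\theta>0$, put
$$\sigma_m=\theta\sum_{i=1}^{m-1}\sqrt{i}\,D^{m-i}.$$
Thus $\sigma_1=0$ and $\sigma_m=D(\sigma_{m-1}+\theta\sqrt{m-1})$ for $m\geq2$.

\begin{lemma}\label{lem:clique}
Let $V_1,\dots,V_m$ be disjoint sets of vertices in a finite graph, each of size greater than $\sigma_m$. Suppose that
\begin{equation}\label{eq:var}
\sum_{x\in V_i}\Big(e(x,A)-\frac{|A|}{D}\Big)^2\leq\theta^2|A|\qquad\mbox{whenever $i<j$ and $A\subseteq V_j$.}
\end{equation}
Then there are pairwise adjacent vertices $x_1\in V_1,\dots,x_m\in V_m$.
\end{lemma}

\Proof We use induction on $m$. For $m=1$ the set $V_1$ is nonempty. Let $m\geq2$. Condition (\ref{eq:var}) passes to subsets, so we may assume that all the $V_i$ have the same size $a>\sigma_m$. Then
$$\sum_{x\in V_1}\ \sum_{j=2}^m\Big(e(x,V_j)-\frac aD\Big)^2\leq(m-1)\theta^2a.$$
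Since $|V_1|=a$, the inner sum is at most $(m-1)\theta^2$ for some $x_1\in V_1$. Hence
$$e(x_1,V_j)\geq\frac aD-\theta\sqrt{m-1}>\sigma_{m-1}\qquad(2\leq j\leq m).$$
Apply the induction hypothesis to the neighbourhoods of $x_1$ in $V_2,\dots,V_m$. \qed

Let $d\geq2$ divide $q-1$, and let $C_0$ be the subgroup of index $d$ in $\F_q^*$. Its $d$ cosets are the {\em cyclotomic classes of index $d$}, which we simply call {\em classes}. Let $\mathcal{X}$ be the set of the $d$ characters of $\F_q^*$ that are trivial on $C_0$. Every character of $\F_q^*$, even the trivial one, is given the value $0$ at $0$. By orthogonality, the indicator function of the class $cC_0$ is
\begin{equation}\label{eq:ind}
u\longmapsto\frac1d\sum_{\chi\in\mathcal{X}}\overline{\chi(c)}\,\chi(u).
\end{equation}
The next lemma comes from a classical second moment identity (cf. \cite{de}), whose proof we include.

\begin{lemma}\label{lem:var}
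For any class $C$ and any $A\subseteq\F_q$,
$$\sum_{x\in\F_q\setminus A}\Big(|A\cap(x+C)|-\frac{|A|}{d}\Big)^2\leq\Big(1-\frac1d\Big)^2q\,|A|.$$
\end{lemma}

\Proof Let $\chi\in\mathcal{X}$ be nontrivial. The sum $\sum_{x\in\F_q}\chi(y-x)\overline{\chi(z-x)}$ equals $q-1$ if $y=z$. It equals $-1$ if $y\neq z$, because $x\mapsto(y-x)/(z-x)$ is a bijection from $\F_q\setminus\{y,z\}$ to $\F_q\setminus\{0,1\}$. So the function $S_\chi(x)=\sum_{y\in A}\chi(y-x)$ satisfies
$$\sum_{x\in\F_q}|S_\chi(x)|^2=|A|(q-|A|)\leq q|A|.$$
Write $C=cC_0$. For $x\notin A$, formula (\ref{eq:ind}) gives
$$|A\cap(x+C)|-\frac{|A|}{d}=\frac1d\sum_{\chi\in\mathcal{X},\,\chi\neq1}\overline{\chi(c)}\,S_\chi(x).$$
By the triangle inequality, the right side has $\ell^2$-norm at most $\frac{d-1}{d}\sqrt{q|A|}$. \qed

From now on put
$$W(d,k)=(d-1)\sum_{i=1}^{k-1}\sqrt i\,d^{k-i}.$$

\begin{lemma}\label{lem:tuple}
Suppose that $q-1>W(d,k)\sqrt q$. Let $E_1,\dots,E_k$ be distinct classes, and let $E_{a,b}$, $1\leq a<b\leq k$, be arbitrary classes. Then there are $\phi_1\in E_1,\dots,\phi_k\in E_k$ such that $\phi_b-\phi_a\in E_{a,b}$ for all $a<b$.
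\end{lemma}

\Proof For $a<b$, join $x\in E_a$ to $y\in E_b$ when $y-x\in E_{a,b}$. The sets $E_a$ are disjoint, so Lemma \ref{lem:var} gives (\ref{eq:var}) with $D=d$ and $\theta=(1-1/d)\sqrt q$. Moreover $\sigma_k=W(d,k)\sqrt q/d<(q-1)/d=|E_a|$. Apply Lemma \ref{lem:clique}. \qed

\section{Asymptotic existence of FDFs}

The bounds in \cite{cfw} are expressed through the number
$$Q(d,m)=\frac14\Big(U+\sqrt{U^2+4md^{m-1}}\Big)^2,\qquad U=U(d,m)=\sum_{h=1}^m\binom mh(d-1)^h(h-1).$$
By the binomial theorem,
\begin{equation}\label{eq:U}
U(d,m)=(m-1)d^m-md^{m-1}+1.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $d\geq k\geq3$. If $q>Q(d,k)$, then $q-1>W(d,k)\sqrt q$.
\end{lemma}

\Proof Write $U=U(d,k)$. The positive root of $x^2-Ux-kd^{k-1}$ is $\sqrt{Q(d,k)}$, so $q-1>U\sqrt q$. It remains to see that $W(d,k)\leq U$. We have
\begin{equation}\label{eq:W}
W(d,k)<(d-1)d^k\sum_{i\geq1}i\,d^{-i}=\frac{d^{k+1}}{d-1}\leq\frac32\,d^k,
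\end{equation}
while $U>(k-2)d^k$ by (\ref{eq:U}). This settles $k\geq4$. For $k=3$,
$$U-W(d,3)=(d-1)\big(d^2-(1+\sqrt2)d-1\big),$$
which is positive for $d\geq3$. \qed

We now carry out the construction of \cite{byw,cfw}, with Lemma \ref{lem:tuple} supplying the second coordinates.

\begin{lemma}\label{lem:lift}
Let $d$ be a multiple of $k$, and suppose that a $(G,k,d\lambda)$-SDF exists with $\lambda|G|\equiv0\pmod{k-1}$. Let $q\equiv1\pmod d$ and $q-1>W(d,k)\sqrt q$. If $\lambda$ is even or $-1\notin C_0$, then a $(G\times\F_q^+,G\times\{0\},k,\lambda)$-FDF exists.
\end{lemma}

\Proof Let $F_i=[f_{i,1},\dots,f_{i,k}]$ be the base blocks of the SDF. Their number is $\frac dk\cdot\frac{\lambda|G|}{k-1}$, so we can divide them into $\lambda|G|/(k-1)$ parts of $d/k$ blocks each. A part contains $d$ positions $(i,a)$. In each part, label these positions bijectively with the $d$ classes, and call the labels $E^i_a$.

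An {\em arc} is a triple $(i,a,b)$ with $a\neq b$. Its {\em difference} is $f_{i,b}-f_{i,a}$ and its {\em reverse} is $(i,b,a)$. Let $L$ be the multiset consisting of $\lambda$ copies of each class. We label the arcs with classes $E^i_{a,b}$ so that
\begin{itemize}
\item[$(1)$] $E^i_{b,a}=-E^i_{a,b}$ for every arc;
\item[$(2)$] for each $h\in G$, the labels of the $d\lambda$ arcs of difference $h$ form $L$.
\end{itemize}
For each pair $\{h,-h\}$ with $h\neq-h$, distribute $L$ over the arcs of difference $h$ and label their reverses by (1). This gives (2) for $-h$ too, as $-L=L$. If $h=-h$, the arcs of difference $h$ fall into mutually reverse pairs, so it suffices to split $L$ into pairs $[C,-C]$. This is possible when $-1\notin C_0$, since then $C\neq-C$ for every class. It is also possible when $-1\in C_0$, since then $C=-C$ and $\lambda$ is even.

For each $i$, Lemma \ref{lem:tuple} provides elements $\phi_{i,a}\in E^i_a$ with $\phi_{i,b}-\phi_{i,a}\in E^i_{a,b}$ for $a<b$. By (1), this holds for all $a\neq b$. Take as base blocks the $k$-sets
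$$B_{i,s}=\{(f_{i,1},s\phi_{i,1}),\dots,(f_{i,k},s\phi_{i,k})\}\qquad\mbox{for all $i$ and all $s\in C_0$}.$$
As $s$ runs through $C_0$, an arc $(i,a,b)$ of difference $h$ yields each element of $\{h\}\times E^i_{a,b}$ once as a difference. By (2), the differences therefore consist of $\lambda$ copies of $G\times\F_q^*$. Likewise, a position $(i,a)$ yields each element of $E^i_a$ once as a second coordinate. So the second coordinates of the blocks coming from any one part list $\F_q^*$ exactly once. \qed

\begin{theorem}\label{thm:main}{\rm (Theorem 3.3 in \cite{cfw})}
Suppose that a $(G,k,kt\lambda)$-SDF exists and that $\lambda|G|\equiv0\pmod{k-1}$. Then a $(G\times\F_q^+,G\times\{0\},k,\lambda)$-FDF exists in each of the following cases:
\begin{itemize}
\item $\lambda$ is even, $q\equiv1\pmod{kt}$ and $q>Q(kt,k)$;
\item $\lambda$ is odd, $q\equiv krt+1\pmod{2krt}$ and $q>Q(krt,k)$ for some positive integer $r$.
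\end{itemize}
\end{theorem}

\Proof Put $r=1$ in the first case, and let $d=krt$. Repeating each base block $r$ times gives a $(G,k,d\lambda)$-SDF, so $d\lambda$ is even. If $\lambda$ is odd, then $d$ is even and $q$ is odd. In this case $|C_0|=(q-1)/d$ is odd, and hence $-1\notin C_0$. For $k\geq3$ the theorem now follows from Lemmas \ref{lem:compare} and \ref{lem:lift}.

For $k=2$ the family can be written down directly. Here $d$ is even and $q$ is odd. Let $S$ contain one element of each pair $\{s,-s\}$ in $\F_q^*$. For each $g\in G$ take $\lambda$ copies of the subfamily $[\{(0,-s),(g,s)\}:s\in S]$. The second coordinates in each subfamily list $\F_q^*$, and the differences $\pm(g,2s)$ make up $\lambda$ copies of $G\times\F_q^*$. \qed

\section{FDFs from SDFs with a doubled pattern}

Section 4 of \cite{cfw} reaches further values of $q$ for four particular classes of SDFs. Each of these SDFs arises from an ordinary difference family by repeating every element twice, and the two copies receive second coordinates $y$ and $-y$ (cf. also \cite{bf,ccfw}). Sums must then be controlled as well as differences. Lemma \ref{lem:clique} still applies, but to verify (\ref{eq:var}) we use the following result.

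\begin{theorem}\label{thm:weil}{\rm (Weil; Theorem 5.41 in \cite{ln})}
Let $\eta$ be a character of $\F_q^*$ of order $m>1$. Let $f\in\F_q[x]$ be monic, of positive degree, and not an $m$th power. If $f$ has $\nu$ distinct roots in its splitting field, then $|\sum_{u\in\F_q}\eta(f(u))|\leq(\nu-1)\sqrt q$.
\end{theorem}

Let $q$ be odd. Take $\eta$ of order $q-1$ and $f=x^\alpha(x-1)^\beta(x+1)^\gamma$ with $1\leq\alpha,\beta,\gamma\leq q-1$. We obtain
\begin{equation}\label{eq:weil}
\Big|\sum_{u\in\F_q}\rho(u)\chi(u-1)\psi(u+1)\Big|\leq2\sqrt q
\end{equation}
for any characters $\rho,\chi,\psi$ of $\F_q^*$ that are not all trivial.

\begin{lemma}\label{lem:signed}
Let $d\geq4$, $n\geq2$, $q\equiv1\pmod{2d}$ and $q>5d^{4n-2}$. Let $E_1,\dots,E_n$ be distinct classes of index $d$, and let $E^-_{a,b}$ and $E^+_{a,b}$, $a<b$, be arbitrary classes. Then there are $y_a\in E_a$ such that $y_b-y_a\in E^-_{a,b}$ and $y_b+y_a\in E^+_{a,b}$ for all $a<b$.
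\end{lemma}

\Proof For $a<b$, join $x\in E_a$ to $y\in E_b$ when $y-x\in E^-_{a,b}$ and $y+x\in E^+_{a,b}$. Fix $a<b$ and $A\subseteq E_b$. For $\chi,\psi\in\mathcal{X}$, not both trivial, and $x\in\F_q^*$, put
$$T(x)=\sum_{y\in A}\chi(y/x-1)\psi(y/x+1).$$
For any character $\rho$ of $\F_q^*$, the substitution $u=y/x$ gives
$$\sum_{x\in\F_q^*}T(x)\overline{\rho(x)}=\Big(\sum_{y\in A}\overline{\rho(y)}\Big)\Big(\sum_{u\in\F_q^*}\rho(u)\chi(u-1)\psi(u+1)\Big).$$
By (\ref{eq:weil}) and Parseval's identity on $\F_q^*$,
$$\sum_{x\in\F_q^*}\Big|\sum_{y\in A}\chi(y-x)\psi(y+x)\Big|^2=\sum_{x\in\F_q^*}|T(x)|^2\leq4q|A|.$$
For $x\in E_a$, expand $e(x,A)$ by applying (\ref{eq:ind}) to both conditions. Since $-1\in C_0$ and $E_a\neq E_b$, no $y\in A$ equals $\pm x$. So the pair of trivial characters contributes $|A|/d^2$. The triangle inequality over the other $d^2-1$ pairs gives (\ref{eq:var}) with $D=d^2$ and $\theta=2(1-1/D)\sqrt q$. Estimating as in (\ref{eq:W}), we get
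$$d\,\sigma_n<\frac{d\,\theta D^{n+1}}{(D-1)^2}=\frac{2d^{2n+1}}{d^2-1}\sqrt q\leq\frac{32}{15}\,d^{2n-1}\sqrt q<0.96\,q<q-1.$$
Thus every class has more than $\sigma_n$ elements, and Lemma \ref{lem:clique} applies. \qed

\begin{theorem}\label{thm:double}
Let $n\geq3$ and $|G|=2n-1$. Suppose that $d=tn$ is even and that $t$ subsets of $G$ form a $(G,\{0\},n,d/2)$-DF. Then an elementary $(G\times\F_q^+,G\times\{0\},2n,1)$-FDF exists for every $q\equiv1\pmod{2d}$ with $q>5d^{4n-2}$. The last inequality holds whenever $q>Q(d,2n-1)$.
\end{theorem}

\Proof Note that $d\geq4$. Let $\{x_{i,1},\dots,x_{i,n}\}$, $1\leq i\leq t$, be the given base blocks. Label the $d$ positions $(i,a)$ bijectively with the classes. Since $|G|$ is odd, for each pair $\{h,-h\}$ of nonzero elements there are exactly $d/2$ triples $(i,a,b)$ with $a<b$ and $x_{i,b}-x_{i,a}=\pm h$. Share the $d$ classes among these triples, two to each. By Lemma \ref{lem:signed} we can choose $y_{i,a}$ in the class labelling $(i,a)$, so that $y_{i,b}-y_{i,a}$ and $y_{i,b}+y_{i,a}$ represent the two classes given to $(i,a,b)$.

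Let $S$ contain one element of each pair $\{s,-s\}$ in $C_0$, and take the base blocks
$$\{(x_{i,a},\pm sy_{i,a}):1\leq a\leq n\},\qquad 1\leq i\leq t,\ s\in S.$$
Their second coordinates list $\F_q^*$ once. So do the elements $\pm2sy_{i,a}$, which are the second coordinates of the differences with first coordinate $0$. For $h\neq0$, the differences with first coordinate $h$ have second coordinates $\pm s(y_{i,b}-y_{i,a})$ and $\pm s(y_{i,b}+y_{i,a})$, where $s\in S$ and $(i,a,b)$ runs through the triples belonging to $\{h,-h\}$. These also list $\F_q^*$ once, so the blocks form the required FDF.

Finally, (\ref{eq:U}) gives $U(d,2n-1)>(2n-2-\frac{2n-1}{4})d^{2n-1}\geq\frac{11}{4}d^{2n-1}$. Hence $Q(d,2n-1)>U(d,2n-1)^2>5d^{4n-2}$. \qed

The next statement contains Theorems 4.5--4.7 and 4.10--4.14 of \cite{cfw}.

\begin{corollary}\label{cor:four}
Let a group $G$ of order $l$ and an integer $d$ be given by one of the following:
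\begin{itemize}
\item[$(1)$] $G=\F_p^+$ for a prime power $p\equiv3\pmod4$, and $d=(l+1)/2$;
\item[$(2)$] $G=\F_p^+\times\F_{p+2}^+$ for prime powers $p>2$ and $p+2$, and $d=(l+1)/2$;
\item[$(3)$] $G=\mathbb{Z}_{2^m-1}$ for some $m\geq3$, and $d=(l+1)/2$;
\item[$(4)$] $G=\F_p^+$ for a prime power $p\equiv1\pmod4$, and $d=l+1$.
\end{itemize}
If $q\equiv1\pmod{2d}$ and $q>Q(d,l)$, then there are an elementary $(G\times\F_q^+,G\times\{0\},l+1,1)$-FDF and a $1$-rotational $(lq+1,l+1,1)$-RBIBD over $G\times\F_q^+$.
\end{corollary}

\Proof By Proposition \ref{prop:rbibd} it is enough to find the FDF. For $l>3$ we apply Theorem \ref{thm:double} with $n=(l+1)/2$. In Cases (1)--(3), $G$ has a Paley, twin prime power or Singer difference set with parameters $(l,\frac{l-1}2,\frac{l-3}4)$ (see Chapter VI of \cite{bjl}). Its complement is a $(G,\{0\},n,n/2)$-DF with one base block. In Case (4), take two base blocks, obtained by adjoining $0$ to the nonzero squares and to the nonsquares. Multiplication by $\F_p^*$ preserves this pair of sets. So all nonzero differences occur equally often, namely $n$ times.

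For $l=3$ we have $q\equiv1\pmod4$, and we use the classical construction of E.~H. Moore \cite{mo}. Let $\xi^2=-1$, and take the blocks $\{(0,\pm s),(1,\pm\xi s)\}$, with one $s$ from each coset of $\langle\xi\rangle$ in $\F_q^*$. Such a block has second coordinates $s\langle\xi\rangle$, and its differences are $\{0\}\times2s\langle\xi\rangle$ and $\{1,-1\}\times(1+\xi)s\langle\xi\rangle$. \qed

\section{Concluding remarks}

The averaging argument also lowers the bounds. By (\ref{eq:W}), the inequality required in Lemma \ref{lem:lift} holds as soon as $d\geq3$ and $q\geq3d^{2k}$, whereas $Q(d,k)>(k-2)^2d^{2k}$ for $d\geq k$. For $d=k=12$, for instance, the bound falls from about $7.9\times10^{27}$ to about $2.4\times10^{26}$. Similarly, Theorem \ref{thm:double} saves a factor of order $n^2$.

Theorem \ref{thm:main} is now independent of Weil's theorem, but Corollary \ref{cor:four} still depends on it through (\ref{eq:weil}). We do not know an elementary proof of Lemma \ref{lem:signed} with a comparable bound. The particular designs with block sizes $6$ and $8$ in \cite{cfw} come from explicit base blocks, recursive constructions and computer searches, and we have not considered them here.

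\end{document}
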